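\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pbar}{\overline{\mathbf P}}
\newcommand{\eqd}{\overset{\mathrm d}{=}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone convolutions in random order]{The central limit problem for monotone convolutions in random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Khintchine's limit theorem for monotone convolutions of arbitrary infinitesimal triangular arrays: a measure that is approached along a positive proportion of the orderings of the rows is monotonically infinitely divisible. Unless the limit is a Cauchy law or a point mass, such convergence holds if and only if the classical convolutions converge to the corresponding law and the truncated means have vanishing quadratic variation. It then holds along almost all orderings. This extends the Bercovici--Pata theorem to monotone arrays with non-identical entries. We also prove that every limit in distribution under a uniformly random ordering is either stationary or a Loewner map driven by a Brownian bridge. In the Gaussian case the latter is a conditioned Schramm--Loewner evolution.
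\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to extend the limit theorems of Khintchine and Gnedenko to monotone convolutions $\rhd$ of triangular arrays with non-identical entries. We write $\mathbf P(\R)$ for the space of probability measures on $\R$, $\Rightarrow$ for weak convergence, and $d$ for the L\'evy metric. Throughout, $\{\mu_{n,j}:1\le j\le k_n,\ n\in\N\}\subset\mathbf P(\R)$ is an infinitesimal array, that is, $k_n\to\infty$ and
\[
\lim_{n\to\infty}\max_{1\le j\le k_n}\mu_{n,j}(\{x:|x|>\epsilon\})=0,\qquad \epsilon>0.
\]
The infinitely divisible laws for classical, free, Boolean and monotone convolution are all parametrized by a real number $\gamma$ and a finite positive measure $\sigma$ on $\R$. We denote them by $\nu_\star^{\gamma,\sigma}$, where $\star\in\{\ast,\boxplus,\uplus,\rhd\}$, and we write $\mathbf{ID}(\rhd)$ for the set of all $\nu_\rhd^{\gamma,\sigma}$.

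For the first three convolutions the theory of infinitesimal arrays is complete. Every limit is infinitely divisible, and the same conditions of Gnedenko characterize convergence to $\nu_\star^{\gamma,\sigma}$ in all three cases; see \cite{GK54,BP99,BP00,CG08,Wan08}. For monotone convolution this is known when the entries of each row are identical. Anshelevich and Williams \cite{AW14} obtained the convergence criterion, and Soong and Hasebe \cite[Theorem~1.1]{SH26} recently showed that all limits are infinitely divisible. For non-identical entries there are a law of large numbers \cite{WW13} and limit theorems for special arrays \cite{FHS20}, but the general results are negative. Classical and monotone convergence are not equivalent; see \cite[Proposition~6.37]{FHS20} and the discussion in the introduction of \cite{HH22}. Moreover, by \cite[Theorem~1.3]{SH26}, the class $\mathbf{IA}(\rhd)$ of all limits of infinitesimal arrays is the whole of $\mathbf P(\R)$.

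Monotone convolution depends on the order of the factors, whereas Gnedenko's conditions do not. We show that the failure of Khintchine's theorem is confined to exceptional orderings. For a permutation $\pi\in\mathfrak S_{k_n}$ put
\[
\mu_n^\pi:=\mu_{n,\pi(1)}\rhd\mu_{n,\pi(2)}\rhd\cdots\rhd\mu_{n,\pi(k_n)}.
\]
We say that the array \emph{converges to $\mu$ along a positive proportion of orderings} if there are sets $A_n\subset\mathfrak S_{k_n}$ with
\[
\liminf_{n\to\infty}\frac{|A_n|}{k_n!}>0,\qquad \lim_{n\to\infty}\max_{\pi\in A_n}d(\mu_n^\pi,\mu)=0.
\]
If we can arrange that $|A_n|/k_n!\to1$, we speak of convergence \emph{along almost all orderings}. Let $\mathbf{IA}_+(\rhd)$ be the class of measures to which some infinitesimal array converges along a positive proportion of orderings.

\begin{theorem}\label{thm:K}
We have
\[
\mathbf{IA}_+(\rhd)=\mathbf{ID}(\rhd).
\]
\end{theorem}

For identical entries all orderings give the same measure. Thus Theorem~\ref{thm:K} contains \cite[Theorem~1.1]{SH26}, given the observation made there that infinitesimality is automatic in that case.

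The convergence criterion involves one quantity that is absent from the commutative theories, namely the quadratic variation of the truncated means:
\[
a_{n,j}:=\int_{[-1,1]}x\d\mu_{n,j}(x),\qquad
\kappa_n:=\sum_{j=1}^{k_n}\Bigl(a_{n,j}-\frac1{k_n}\sum_{l=1}^{k_n}a_{n,l}\Bigr)^2 .
\]
In what follows, point masses are counted among the Cauchy laws.

\begin{theorem}\label{thm:G}
Suppose that $\nu_\rhd^{\gamma,\sigma}$ is not a Cauchy law. The following are equivalent.
\begin{enumerate}[label=\rm(\arabic*)]
\item The array converges to $\nu_\rhd^{\gamma,\sigma}$ along a positive proportion of orderings.
\item The array converges to $\nu_\rhd^{\gamma,\sigma}$ along almost all orderings.
\item $\mu_{n,1}\ast\cdots\ast\mu_{n,k_n}\Rightarrow\nu_\ast^{\gamma,\sigma}$ and $\kappa_n\to0$.
\end{enumerate}
If $\nu_\rhd^{\gamma,\sigma}$ is a Cauchy law and $\{\kappa_n\}$ is bounded, then {\rm(1)} and {\rm(2)} are both equivalent to $\mu_{n,1}\ast\cdots\ast\mu_{n,k_n}\Rightarrow\nu_\ast^{\gamma,\sigma}$.
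\end{theorem}

We have $\kappa_n=0$ if the entries are symmetric, if their truncated means vanish, or if they are identical in each row. For such arrays we obtain the Bercovici--Pata theorem with no exceptional limit. The case of identical entries is the theorem of \cite{AW14}.

\begin{corollary}\label{cor:BP}
Suppose that $\kappa_n\to0$. For $\mu\in\mathbf P(\R)$ the following are equivalent.
\begin{enumerate}[label=\rm(\arabic*)]
\item The array converges to $\mu$ along almost all orderings.
\item $\frac1{k_n!}\sum_{\pi\in\mathfrak S_{k_n}}\mu_n^\pi\Rightarrow\mu$.
\item $\mu=\nu_\rhd^{\gamma,\sigma}$ for some $(\gamma,\sigma)$, and $\mu_{n,1}\star\cdots\star\mu_{n,k_n}\Rightarrow\nu_\star^{\gamma,\sigma}$ for one, hence every, $\star\in\{\ast,\boxplus,\uplus\}$.
\end{enumerate}
\end{corollary}

When $\kappa_n$ does not tend to zero, the ordering remains visible in the limit. Let $\Lambda_n$ be the random measure $\mu_n^\pi$, where $\pi$ is uniformly distributed on $\mathfrak S_{k_n}$. Let $B$ be a standard Brownian bridge on $[0,1]$ and let $\kappa\ge0$. For $z$ in the upper half-plane $\C^+$, consider the equation
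\begin{equation}\label{eq:sde}
Z_t=z+\sqrt\kappa\,B_t+\int_0^tV^{\gamma,\sigma}(Z_u)\d u,\qquad
V^{\gamma,\sigma}(z):=-\gamma+\int_\R\frac{1+sz}{s-z}\d\sigma(s).
\end{equation}
The map $z\mapsto Z_1$ is the reciprocal Cauchy transform of a random measure $\Lambda^{\gamma,\sigma,\kappa}$, and $\Lambda^{\gamma,\sigma,0}=\nu_\rhd^{\gamma,\sigma}$. We call a random measure $\Lambda$ \emph{stationary} if $\delta_{-a}\rhd\Lambda\rhd\delta_a$ has the same distribution as $\Lambda$ for every $a\in\R$.

\begin{theorem}\label{thm:R}
Consider the condition
\begin{equation}\label{eq:cond}
\mu_{n,1}\ast\cdots\ast\mu_{n,k_n}\Rightarrow\nu_\ast^{\gamma,\sigma}\qquad\text{and}\qquad\kappa_n\to\kappa<\infty .
\end{equation}
\begin{enumerate}[label=\rm(\arabic*)]
\item If \eqref{eq:cond} holds, then $\Lambda_n\to\Lambda^{\gamma,\sigma,\kappa}$ in distribution.
\item If $\Lambda_n\to\Lambda$ in distribution and $\Lambda$ is not stationary, then every subsequence has a further subsequence satisfying \eqref{eq:cond} for some $(\gamma,\sigma,\kappa)$. In particular, $\Lambda\eqd\Lambda^{\gamma,\sigma,\kappa}$.
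\item If $0<\int_\R(1+s^2)\d\sigma(s)<\infty$, then $\Lambda_n\to\Lambda^{\gamma,\sigma,\kappa}$ in distribution if and only if \eqref{eq:cond} holds.
\end{enumerate}
\end{theorem}

For $\gamma=0$ and $\sigma=2\delta_0$, equation \eqref{eq:sde} is the backward chordal Loewner equation. Hence the monotone central limit theorem in random order leads to the Schramm--Loewner evolution \cite{Sch00}, with its driving function conditioned to vanish at time $1$.

\begin{corollary}\label{cor:SLE}
Let $\partial_tg_t(z)=2/(g_t(z)-\sqrt\kappa B_t)$ and $g_0(z)=z$. The reciprocal Cauchy transform of $\Lambda_n$ converges in distribution to $g_1^{-1}$ if and only if $\mu_{n,1}\ast\cdots\ast\mu_{n,k_n}\Rightarrow N(0,2)$ and $\kappa_n\to\kappa$.
\end{corollary}

The sufficiency statement, Theorem~\ref{thm:R}(1), has several precedents. Bauer \cite{Bau03} approximated SLE by compositions of slit maps driven by a random walk, and noted the link with monotone independence. Hasebe, Hotta and Murayama \cite{HHM24} introduced Loewner integral equations with a merely continuous drift and proved continuity with respect to the generator. Anshelevich, Pritchett and Nguyen \cite{AP23,AN25} showed that randomly permuted products of exponentials in a Banach algebra concentrate around the exponential of the sum.

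The main difficulty lies in the converse statements, where nothing is known in advance about the partial convolutions. The argument of \cite{SH26} compares successive increments along an orbit of a single map, so it is not available here. We use instead a rescaling argument and the invariance of a random ordering under cyclic shifts.

Two questions are not settled here. When $\kappa_n$ is unbounded, we do not classify the stationary limits, and in particular we give no criterion for convergence to a Cauchy law. Remark~\ref{rem:stat} shows that this regime is genuinely different. For $\kappa>0$, we also do not know whether the moment assumption in Theorem~\ref{thm:R}(3) can be weakened to the assumption that $\nu_\rhd^{\gamma,\sigma}$ is not a Cauchy law.

Section~\ref{sec:pre} contains the analytic and probabilistic tools. Theorem~\ref{thm:R}(1) is proved in Section~\ref{sec:conv}. Section~\ref{sec:dich} establishes the dichotomy on which all the converse statements rest, and Theorem~\ref{thm:R}(2) with it. Theorems~\ref{thm:K} and \ref{thm:G} are proved in Section~\ref{sec:ID}, and Theorem~\ref{thm:R}(3) in Section~\ref{sec:fv}.

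\section{Preliminaries}\label{sec:pre}

The reciprocal Cauchy transform of $\mu\in\mathbf P(\R)$ is
\[
F_\mu(z):=\Bigl(\int_\R\frac{\d\mu(x)}{z-x}\Bigr)^{-1},\qquad z\in\C^+,
\]
and monotone convolution is determined by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$.

A \emph{Pick function} is an analytic map $H\colon\C^+\to\C^+\cup\R$. It has a unique representation $H(z)=bz+V^{\gamma,\sigma}(z)$ with $b\ge0$. Let $\mathcal V$ be the set of Pick functions with $b=0$. These are characterized by $H(iy)/y\to0$ as $y\to\infty$, and they satisfy $H(z)/z\to0$ non-tangentially. The map $\mu\mapsto F_\mu-\id$ is a homeomorphism from $\mathbf P(\R)$ onto $\mathcal V$ with the topology of locally uniform convergence \cite{BV93,Maa92}. The Cauchy laws are the measures for which $F_\mu-\id$ is constant.

We identify $\mu$ with $F_\mu$. Then $\mathbf P(\R)$ is a Borel subset of
\[
\Pbar:=\{\id+H: H\text{ is a Pick function}\}\cup\{\infty\},
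\]
where $\infty$ denotes the constant map. By Montel's theorem, $\Pbar$ is compact and metrizable for locally uniform convergence in the spherical metric. The group $\R$ acts continuously on $\Pbar$ by
\[
(\theta_aF)(z):=F(z-a)+a,\qquad \theta_a\infty:=\infty .
\]
On $\mathbf P(\R)$ this is the action $\mu\mapsto\delta_{-a}\rhd\mu\rhd\delta_a$. A random element of $\Pbar$ is called stationary if its distribution is invariant under all $\theta_a$.

\begin{lemma}\label{lem:pick}
Let $H$ be a Pick function.
\begin{enumerate}[label=\rm(\arabic*),itemsep=1mm]
\item For $z,w\in\C^+$,
\[
|H(z)-H(w)|^2\le|z-w|^2\,\frac{\Im H(z)\,\Im H(w)}{\Im z\,\Im w}.
\]
\item The function $y\mapsto y\,\Im H(iy)$ is nondecreasing. If $H=V^{\gamma,\sigma}$, its limit as $y\to\infty$ is $\int_\R(1+s^2)\d\sigma(s)$.
\item For each compact $K\subset\C^+$ there is a constant $C_K$, independent of $H$, such that for $z,w\in K$,
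\[
|H(z)-H(w)|\le C_K\Im H(i)\,|z-w|,\qquad |H(z)-\Re H(i)|\le C_K\Im H(i).
\]
\end{enumerate}
\end{lemma}

Here (1) is the Schwarz--Pick lemma, (2) follows from the integral representation, and (3) follows from (1) and Harnack's inequality.

The monotone L\'evy--Khintchine representation is due to Muraki \cite{Mur00} and Belinschi \cite{Bel05}; see also \cite[Section~1.3]{HHM24}.

\begin{lemma}\label{lem:LK}
The time-one map of the equation $\dot Z_t=V^{\gamma,\sigma}(Z_t)$ on $\C^+$ is the reciprocal Cauchy transform of a measure $\nu_\rhd^{\gamma,\sigma}$. The map $(\gamma,\sigma)\mapsto\nu_\rhd^{\gamma,\sigma}$ is a bijection onto the set of $\rhd$-infinitely divisible measures.
\end{lemma}

In particular, $\nu_\rhd^{\gamma,\sigma}$ is a Cauchy law if and only if $V^{\gamma,\sigma}$ is constant.

To the given array we attach the functions
\[
H_{n,j}:=F_{\mu_{n,j}}-\id,\qquad V_n:=\sum_jH_{n,j}\in\mathcal V,
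\]
and the numbers
\[
x_{n,j}:=\Re H_{n,j}(i),\qquad L_n:=\Bigl(\sum_jx_{n,j}^2\Bigr)^{1/2},\qquad \epsilon_n:=\max_j|H_{n,j}(i)|.
\]
Infinitesimality gives $\epsilon_n\to0$. The function $\id+V_n$ is the reciprocal Cauchy transform of $\mu_{n,1}\uplus\cdots\uplus\mu_{n,k_n}$. Therefore Wang's theorem \cite[Theorem~5.3]{Wan08}, combined with \cite{GK54,CG08}, reads as follows.

\begin{lemma}\label{lem:wang}
For each $\star\in\{\ast,\boxplus,\uplus\}$, we have $\mu_{n,1}\star\cdots\star\mu_{n,k_n}\Rightarrow\nu_\star^{\gamma,\sigma}$ if and only if $V_n\to V^{\gamma,\sigma}$ locally uniformly.
\end{lemma}

The next lemma allows us to replace $\kappa_n$ by $L_n^2$.

\begin{lemma}\label{lem:kappa}
There is a constant $C$ such that, for all large $n$,
\[
|\sqrt{\kappa_n}-L_n|\le C\sqrt{\epsilon_n|V_n(i)|}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ have a distribution $\mu$ close to $\delta_0$, and write $F=F_\mu$ and $H=F-\id$. Put
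\[
a:=\E[\xi1_{\{|\xi|\le1\}}],\qquad \rho:=\E[1\wedge(\xi-a)^2],\qquad R:=\frac1{i-\xi}-\frac1{i-a}.
\]
We may assume that $|a|\le1/2$, that $|F(i)|\le2$, and that $\rho$ is small. Then $|R|^2$ is comparable to $1\wedge(\xi-a)^2$, and $\PP(|\xi|>1)\le4\rho$. On $\{|\xi|\le1\}$ we have $R=(\xi-a)/(i-a)^2+O((\xi-a)^2)$, and $\E[(\xi-a)1_{\{|\xi|\le1\}}]=a\,\PP(|\xi|>1)$. Hence $\E R=O(\rho)$. It follows that
\[
H(i)+a=-F(i)(i-a)\,\E R=O(\rho),\qquad
\Im H(i)=|F(i)|^2\bigl(\E|R|^2-|\E R|^2\bigr)\ge c\rho
\]
with an absolute constant $c>0$. Thus $|x_{n,j}+a_{n,j}|\le C\,\Im H_{n,j}(i)$ for large $n$, and
\[
\sum_j(x_{n,j}+a_{n,j})^2\le C^2\epsilon_n|V_n(i)|,\qquad
\frac1{k_n}\Bigl(\sum_jx_{n,j}\Bigr)^2\le\epsilon_n|V_n(i)|.
\]
Since $\sqrt{\kappa_n}$ is the Euclidean distance from $(a_{n,j})_j$ to the constant vectors, the claim follows from the triangle inequality.
\end{proof}

We realize the random ordering by independent \emph{labels} $U_{n,1},\dots,U_{n,k_n}$, uniformly distributed on $(0,1)$. Let $\Phi_n$ be the composition of the maps $F_{\mu_{n,j}}$, applied in increasing order of their labels. Then $\Phi_n\eqd F_{\Lambda_n}$. The following invariance principle is classical; compare \cite[Section~24]{Bil68}.

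\begin{lemma}\label{lem:labels}
For complex numbers $c_{n,j}$ put
\[
X_n(t):=\sum_jc_{n,j}\bigl(1_{\{U_{n,j}\le t\}}-t\bigr),\quad 0\le t\le1,\qquad q_n:=\sum_j|c_{n,j}|^2 .
\]
\begin{enumerate}[label=\rm(\arabic*)]
\item $\E\sup_t|X_n(t)|^2\le8q_n$.
\item Suppose that the $c_{n,j}$ are real and $\max_j|c_{n,j}|\to0$. If $q_n\to\kappa<\infty$, then $X_n\to\sqrt\kappa B$ in distribution. If $q_n\to\infty$, then $t\mapsto X_n(t/q_n)$ converges in distribution to a standard Brownian motion on compact time intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $M_n(t):=X_n(t)/(1-t)$ is a martingale on $[0,1)$ with $\E|M_n(t)|^2=q_nt/(1-t)$. Doob's inequality gives $\E\sup_{t\le\delta}|X_n(t)|^2\le8\delta q_n$ for $\delta\le1/2$. By symmetry the same bound holds on $[1-\delta,1]$. This proves (1).

In (2), the jumps of $M_n$ up to time $t$ are at most $\max_j|c_{n,j}|/(1-t)$. The quadratic variation $\sum_jc_{n,j}^21_{\{U_{n,j}\le t\}}(1-U_{n,j})^{-2}$ has mean $q_nt/(1-t)$ and variance at most $q_nt(1-t)^{-4}\max_jc_{n,j}^2$. Both assertions now follow from the martingale central limit theorem \cite[Theorem~7.1.4]{EK86}. In the first one, the interval $[1-\delta,1]$ is controlled by the bound above.
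\end{proof}

\section{Convergence in random order}\label{sec:conv}

Let $V$ be a Pick function and let $w\colon[0,1]\to\R$ be continuous with $w_0=0$. We consider the equation
\begin{equation}\label{eq:flow}
Z_t=z+w_t+\int_0^tV(Z_u)\d u,\qquad z\in\C^+ .
\end{equation}
The function $Y=Z-w$ solves the Loewner equation $\dot Y_t=V(Y_t+w_t)$, and $\Im Y_t\ge\Im z$. To see that it exists on $[0,1]$, put
\[
Q:=\frac{|Y_t-i|^2}{\Im Y_t},\qquad p:=\frac{\Im V(Y_t+w_t)}{\Im Y_t},\qquad p_0:=\Im V(i+w_t).
\]
Lemma~\ref{lem:pick}(1) gives
\[
\dot Q\le2|V(i+w_t)|\sqrt{Q/\Im z}+(2\sqrt{pp_0}-p)\,Q\le2|V(i+w_t)|\sqrt{Q/\Im z}+p_0Q .
\]
So $Q$ stays bounded, and $Y$ stays in a compact subset of $\C^+$.

We write $\Phi^{V,w}(z):=Z_1$. This is an element of $\Pbar$ that depends continuously on $w$. We record two properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $V\in\mathcal V$, then $V=o(y)$ on the disc $|\zeta-iy|\le y/2$. Hence the solution starting at $iy$ satisfies $\sup_t|Z_t-iy|=o(y)$, and $\Phi^{V,w}\in\mathbf P(\R)$.
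\item\label{F2} Let $w_1=0$. If $V\equiv c$, then $\Phi^{V,w}=\id+c$. If $V$ is not constant, then $\Im Z_t$ is strictly increasing. In particular, $\Phi^{V,w}=\id$ only if $V=0$.
\end{enumerate}
In this notation, $\Lambda^{\gamma,\sigma,\kappa}=\Phi^{V,\sqrt\kappa B}$ with $V=V^{\gamma,\sigma}$. In the next proposition it is important that $V$ need not belong to $\mathcal V$.

\begin{proposition}\label{prop:conv}
Suppose that $V_n$ converges locally uniformly to a Pick function $V$, and that $L_n^2\to\kappa<\infty$. Then $\Phi_n\to\Phi^{V,\sqrt\kappa B}$ in distribution in $\Pbar$.
\end{proposition}

\begin{proof}
Put $S:=\sup_n\Im V_n(i)<\infty$ and $w:=\sqrt\kappa B$. Fix a countable dense set $\mathcal D\subset\C^+$.

\medskip
\noindent\textbf{Step 1: The partial sums.}
We write
\[
V_{n,t}(\zeta):=\sum_{j:\,U_{n,j}\le t}H_{n,j}(\zeta)=tV_n(\zeta)+X_n(t)+R_n(t,\zeta),
\]
where $X_n$ and $R_n(\cdot,\zeta)$ are the processes of Lemma~\ref{lem:labels} with coefficients $x_{n,j}$ and $H_{n,j}(\zeta)-x_{n,j}$, respectively. Then $X_n\to w$ in distribution. By Lemma~\ref{lem:pick}(3), $\E\sup_t|R_n(t,\zeta)|^2\le C_\zeta\,\epsilon_nS\to0$. By Skorokhod's representation theorem, we may therefore realize all the labels on one probability space so that, almost surely,
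\begin{equation}\label{eq:sums}
\sup_{0\le t\le1}|V_{n,t}(\zeta)-tV(\zeta)-w_t|\longrightarrow0\qquad\text{for all }\zeta\in\mathcal D .
\end{equation}
The rest of the proof is deterministic. Fix $z\in\C^+$ and let $Z$ solve \eqref{eq:flow}. Let $K\subset\C^+$ be a compact neighborhood of the path of $Z$.

\medskip
\noindent\textbf{Step 2: We have}
\[
e_n:=\sup_{0\le t\le1}\Bigl|z+\sum_{j:\,U_{n,j}\le t}H_{n,j}(Z_{U_{n,j}})-Z_t\Bigr|\longrightarrow0 .
\]
Choose a left-continuous step function $\tilde Z$ with values in $\mathcal D\cap K$ and $|\tilde Z-Z|\le\delta$. By \eqref{eq:sums}, the sum with $\tilde Z$ in place of $Z$ converges to $w_t+\int_0^tV(\tilde Z_u)\d u$, uniformly in $t$. By Lemma~\ref{lem:pick}(3), replacing $\tilde Z$ by $Z$ changes both the sum and the integral by at most $C_KS\delta$. Letting $\delta\to0$ proves the claim.

\medskip
\noindent\textbf{Step 3: Comparison of the orbits.}
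Fix $n$. List the labels as $u_1<\dots<u_k$ and the corresponding functions as $H_1,\dots,H_k$, and put $u_0:=0$ and $u_{k+1}:=1$. Define
\[
z_0:=z,\qquad z_l:=z_{l-1}+H_l(z_{l-1}),\qquad d_l:=\sup_{u_l\le t<u_{l+1}}|z_l-Z_t| .
\]
By continuity, $|z_{l-1}-Z_{u_l}|\le d_{l-1}$. Hence, as long as $z_0,\dots,z_{l-1}\in K$,
\[
d_l\le e_n+C_K\sum_{r\le l}\Im H_r(i)\,d_{r-1},
\]
and so
\[
d_l\le e_n\prod_{r\le l}\bigl(1+C_K\Im H_r(i)\bigr)\le e_n\exp(C_KS).
\]
For large $n$ this bound keeps $z_l$ in $K$, so by induction it holds for all $l$. Thus $\Phi_n(z)=z_k\to Z_1$. Since $\Pbar$ is compact, pointwise convergence implies convergence in $\Pbar$.
\end{proof}

If \eqref{eq:cond} holds, then $V_n\to V^{\gamma,\sigma}$ by Lemma~\ref{lem:wang}, and $L_n^2\to\kappa$ by Lemma~\ref{lem:kappa}. Hence Proposition~\ref{prop:conv} proves Theorem~\ref{thm:R}(1).

\section{A dichotomy for infinitesimal triangular arrays}\label{sec:dich}

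This section is devoted to the following result. We allow the limit to leave $\mathbf P(\R)$ with positive probability, because the hypothesis of Theorem~\ref{thm:K} gives no information on the orderings outside $A_n$.

\begin{proposition}\label{prop:dich}
Suppose that $\Phi_n\to\Phi$ in distribution in $\Pbar$, and that $\PP(\Phi\in\mathbf P(\R))>0$. Then one of the following holds along a subsequence.
\begin{enumerate}[label=\rm(\Alph*)]
\item $V_n\to V$ for some $V\in\mathcal V$, $\kappa_n\to\kappa<\infty$, and $\Phi\eqd\Phi^{V,\sqrt\kappa B}$.
\item $\kappa_n\to\infty$, and $\Phi$ is stationary.
\end{enumerate}
\end{proposition}

The hypotheses are inherited by subsequences, and we pass to subsequences without changing the notation.

\medskip
\noindent\textbf{Step 1: If $y_n\to\infty$ and $L_n=O(y_n)$, then $V_n(iy_n)/y_n\to0$.}
Otherwise we may assume that $|V_n(iy_n)|\ge\alpha y_n$ for some $\alpha>0$. The function $y\mapsto|V_n(iy)|/y$ is continuous and vanishes at infinity. After increasing $y_n$, we therefore have
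\[
|V_n(iy_n)|=\alpha y_n .
\]
Dilate the $n$th row by the factor $1/y_n$. The new array is again infinitesimal, and we mark its data with a hat. Thus
\[
\hat H_{n,j}(z)=\frac{H_{n,j}(y_nz)}{y_n},\qquad \hat\Phi_n(z)=\frac{\Phi_n(y_nz)}{y_n},\qquad |\hat V_n(i)|=\alpha .
\]
For $y_n\ge1$, Lemma~\ref{lem:pick}(1) gives
\[
\sum_j|H_{n,j}(iy_n)-H_{n,j}(i)|^2\le y_n\epsilon_n\,\Im V_n(iy_n)\le\alpha\epsilon_ny_n^2 .
\]
Hence $\hat L_n\le L_n/y_n+\sqrt{\alpha\epsilon_n}$ is bounded. Along a subsequence, $\hat L_n^2\to\hat\kappa$, and $\hat V_n$ converges to a Pick function $\hat V$ with $|\hat V(i)|=\alpha$. By Proposition~\ref{prop:conv}, $\hat\Phi_n$ converges in distribution to $\hat\Phi:=\Phi^{\hat V,\sqrt{\hat\kappa}B}$. By \ref{F2}, $\hat\Phi$ is never the identity.

On the other hand, we may realize the convergence $\Phi_n\to\Phi$ almost surely. On the event $\{\Phi\in\mathbf P(\R)\}$, the measures corresponding to $\Phi_n$ converge weakly. Their dilations by $1/y_n$ then converge to $\delta_0$, that is, $\hat\Phi_n\to\id$. The portmanteau theorem, applied to closed neighborhoods of $\id$, yields
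\[
\PP(\hat\Phi=\id)\ge\PP(\Phi\in\mathbf P(\R))>0,
\]
a contradiction.

\medskip
\noindent\textbf{Step 2: If $\{L_n\}$ is bounded, then (A) holds.}
Step 1 applies along every subsequence and to every choice of $y_n\to\infty$. Therefore
\[
\lim_{y\to\infty}\limsup_{n\to\infty}\frac{|V_n(iy)|}{y}=0 .
\]
In particular, $\{V_n(iy)\}$ is bounded for some $y$. So a subsequence of $\{V_n\}$ converges to a Pick function $V$, and the display shows that $V\in\mathcal V$. We may also assume that $L_n^2\to\kappa$. Now (A) follows from Lemma~\ref{lem:kappa} and Proposition~\ref{prop:conv}.

\medskip
In the remaining steps we assume that $L_n\to\infty$, and we prove (B).

\medskip
\noindent\textbf{Step 3: We have $V_n(i)=o(L_n^2)$ and $\kappa_n\to\infty$.}
For $y\ge1$, Lemma~\ref{lem:pick}(2) gives $\Im V_n(i)\le y\,\Im V_n(iy)$. Inserting this into Lemma~\ref{lem:pick}(1), we get
\[
|V_n(i)-V_n(iy)|\le y\,\Im V_n(iy),\qquad\text{so}\qquad |V_n(i)|\le(1+y)|V_n(iy)| .
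\]
For $y=L_n$ the right side is $o(L_n^2)$ by Step 1. Lemma~\ref{lem:kappa} then shows that $\kappa_n/L_n^2\to1$.

\medskip
\noindent\textbf{Step 4: The first factors act as a Brownian translation.}
For $t\ge0$, let $\Psi_{n,t}$ be the composition of those maps $F_{\mu_{n,j}}$ whose labels are at most $t/L_n^2$, in increasing order of the labels. Put
\[
W_n(t):=\sum_{j:\,U_{n,j}\le t/L_n^2}x_{n,j},\qquad
D_n(t):=\sum_{j:\,U_{n,j}\le t/L_n^2}\Im H_{n,j}(i).
\]
By Step 3, for fixed $t$ and large $n$,
\[
\E W_n(t)=\frac{t\,\Re V_n(i)}{L_n^2}\longrightarrow0,\qquad \E D_n(t)=\frac{t\,\Im V_n(i)}{L_n^2}\longrightarrow0 .
\]
By Lemma~\ref{lem:labels}(2), $W_n$ converges in distribution to a standard Brownian motion $W$.

Fix $z\in\C^+$ and $M>0$. Let $K$ be the set of points within distance $\frac12\Im z$ of the segment $z+[-M,M]$. On $K$, the map $F_{\mu_{n,j}}$ differs from the translation by $x_{n,j}$ by at most $C_K\Im H_{n,j}(i)$. Suppose that $\sup_{u\le t}|W_n(u)|\le M$ and $C_KD_n(t)\le\frac12\Im z$. By induction over the factors, the orbit of $z$ stays in $K$ and
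\[
|\Psi_{n,t}(z)-z-W_n(t)|\le C_KD_n(t).
\]
Since $M$ is arbitrary, we conclude that
\begin{equation}\label{eq:transl}
\Psi_{n,t}(z)-z-W_n(t)\longrightarrow0\quad\text{in probability},\qquad z\in\C^+ .
\end{equation}

\medskip
\noindent\textbf{Step 5: Cyclic shifts.}
Along a subsequence, $(\Phi_n,W_n)$ converges in distribution to a pair $(\Phi,W)$. We make no claim about the dependence between $\Phi$ and $W$. We show that
\begin{equation}\label{eq:cyc}
\theta_{W_t}\Phi\eqd\Phi\qquad\text{for every }t\ge0 .
\end{equation}
Fix $t$, and write $\Phi_n=\Xi_n\circ\Psi_{n,t}$, where $\Xi_n$ is the composition of the remaining factors. The map $\Phi_n^\circ:=\Psi_{n,t}\circ\Xi_n$ is the composition associated with the labels $U_{n,j}-t/L_n^2$ modulo $1$. These are again independent and uniformly distributed. Thus
\[
\Phi_n^\circ\eqd\Phi_n,\qquad \Phi_n^\circ\circ\Psi_{n,t}=\Psi_{n,t}\circ\Phi_n .
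\]
By compactness of $\Pbar$ and \eqref{eq:transl}, along a further subsequence
\[
(\Phi_n,W_n,\Psi_{n,t},\Phi_n^\circ)\longrightarrow(\Phi,W,\id+W_t,\Phi^\circ)
\]
in distribution, where $\Phi^\circ\eqd\Phi$. We realize this convergence almost surely. On $\{\Phi\ne\infty\}$ we can pass to the limit in the identity above and obtain $\Phi^\circ(z+W_t)=\Phi(z)+W_t$, that is, $\Phi^\circ=\theta_{W_t}\Phi$. In particular, $\{\Phi\ne\infty\}\subset\{\Phi^\circ\ne\infty\}$ almost surely. These two events have the same probability, so $\Phi^\circ=\infty$ almost surely on $\{\Phi=\infty\}$. This proves \eqref{eq:cyc}.

\medskip
\noindent\textbf{Step 6: Stationarity.}
Let $\ell_T$ be the density of the occupation measure of $W$ on $[0,T]$, that is, its local time \cite[Chapter~VI]{RY99}. Let $f$ be continuous on $\Pbar$ with $|f|\le1$, and let $a\in\R$. Averaging \eqref{eq:cyc} over $t\in[0,T]$ gives
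\[
\E f(\theta_a\Phi)=\frac1T\,\E\int_0^Tf(\theta_{a+W_t}\Phi)\d t=\frac1T\,\E\int_\R f(\theta_x\Phi)\,\ell_T(x-a)\d x .
\]
We subtract the same identity for $a=0$ and use Brownian scaling:
\begin{align*}
|\E f(\theta_a\Phi)-\E f(\Phi)|
&\le\frac1T\,\E\int_\R|\ell_T(x-a)-\ell_T(x)|\d x\\
&=\E\int_\R\Bigl|\ell_1\Bigl(x-\frac a{\sqrt T}\Bigr)-\ell_1(x)\Bigr|\d x .
\end{align*}
The last integral is at most $2$, and it tends to $0$ as $T\to\infty$ because translations are continuous in $L^1(\R)$. Hence $\Phi$ is stationary, and Proposition~\ref{prop:dich} is proved.

\medskip
Theorem~\ref{thm:R}(2) follows at once. Indeed, if $\Lambda$ is not stationary, then (B) is excluded along every subsequence, and (A) implies \eqref{eq:cond} by Lemma~\ref{lem:wang}.

\begin{remark}\label{rem:stat}
Alternative (B) does occur. Let $k=k_n=2n$ and
\[
F_{\mu_{n,j}}(z)=z+(-1)^jk^{-1/4}+\frac{v_n(z)}k,
\]
where $v_n\in\mathcal V$ and $|v_n(z)|\le2$ for $\Im z\ge1$. Then $V_n=v_n$ and $\kappa_n\sim\sqrt k$. By Lemma~\ref{lem:labels}, the process $X_n(t):=k^{-1/2}\sum_{U_{n,j}\le t}(-1)^j$ converges to $B$. If $\Im z\ge1$, the orbit of $z$ stays within distance $2$ of $z+k^{1/4}X_n(t)$. Moreover, $\Phi_n(z)-z$ is the average of $v_n$ over the first $k$ points of this orbit.

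Take first $v_n(z)=-2/z$. Since $B$ spends no time at $0$, the array converges to $\delta_0$ along almost all orderings. Its classical convolutions converge to $N(0,2)$. Thus the boundedness assumption in the last sentence of Theorem~\ref{thm:G} cannot be dropped.

Take next $v_n(z)=-1/(k^{-1/4}z+i)$. Then $\Phi_n(z)$ converges in distribution to $z-\int_0^1(B_t+i)^{-1}\d t$. The limit is a Cauchy law with random parameters.
\end{remark}

\section{Infinite divisibility of typical limits}\label{sec:ID}

We prove Theorems~\ref{thm:K} and \ref{thm:G}. Convergence along a positive proportion of orderings produces an atom in the limiting distribution, so we first determine the possible atoms in the two alternatives of Proposition~\ref{prop:dich}.

\begin{lemma}\label{lem:atom}
Let $\Phi$ be a random element of $\Pbar$ such that $\PP(\Phi=F_\mu)>0$ for some $\mu\in\mathbf P(\R)$.
\begin{enumerate}[label=\rm(\arabic*)]
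\item If $\Phi$ is stationary, then $\mu$ is a Cauchy law.
\item If $\Phi=\Phi^{V,\sqrt\kappa B}$ with $V=V^{\gamma,\sigma}$, then $\kappa=0$ or $V$ is constant. In both cases $\mu=\nu_\rhd^{\gamma,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All the points $\theta_aF_\mu$ are atoms of the same mass, so the orbit of $F_\mu$ is finite. Being connected, it is a single point. Thus $F_\mu(z-a)+a=F_\mu(z)$ for all real $a$, and $F_\mu-\id$ is constant.

(2) Suppose that $\kappa>0$ and that $V$ is not constant. Let $Z$ be the solution of \eqref{eq:flow} with $z=i$ and $w=\sqrt\kappa B$. Fix $m\in\N$ and put $h_t:=\sin(m\pi t)$. We can write $w=\xi h+w^\perp$, where $\xi$ is a nondegenerate Gaussian variable independent of $w^\perp$. For fixed $w^\perp$, the endpoint $Z_1$ is a $C^1$ function of $\xi$. Solving the variational equation and using $h_1=0$, we find
\[
\frac{\partial Z_1}{\partial\xi}=\int_0^1h_t\,\varphi(t)\d t,\qquad
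\varphi(t):=V'(Z_t)\exp\Bigl(\int_t^1V'(Z_u)\d u\Bigr).
\]
The values of $\xi$ at which $Z_1=F_\mu(i)$ and $\partial Z_1/\partial\xi\ne0$ are isolated, so they have probability zero. Therefore, almost surely on the event $\{Z_1=F_\mu(i)\}$, all sine coefficients of the continuous function $\varphi$ vanish. This event has positive probability. Hence $V'$ vanishes along some path $Z$, which is not constant by \ref{F2}. This forces $V'\equiv0$, a contradiction. The last assertion follows from \ref{F2} and Lemma~\ref{lem:LK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The measure $\nu_\rhd^{\gamma,\sigma}$ is the convolution of $n$ copies of $\nu_\rhd^{\gamma/n,\sigma/n}$, and these form an infinitesimal array. Hence $\mathbf{ID}(\rhd)\subset\mathbf{IA}_+(\rhd)$.

Conversely, suppose that the array converges to $\mu$ along a positive proportion of orderings. Since $\Pbar$ is compact, every subsequence of $\{\Phi_n\}$ has a further subsequence converging in distribution to some $\Phi$. By the portmanteau theorem,
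\[
\PP(\Phi=F_\mu)\ge\liminf_{n\to\infty}\frac{|A_n|}{k_n!}>0 .
\]
So Proposition~\ref{prop:dich} applies. By Lemma~\ref{lem:atom}, $\mu=\nu_\rhd^{\gamma,\sigma}$ with $V=V^{\gamma,\sigma}$ in case (A), and $\mu$ is a Cauchy law in case (B). In either case $\mu\in\mathbf{ID}(\rhd)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Condition (2) is equivalent to $\Lambda_n\to\nu_\rhd^{\gamma,\sigma}$ in probability, and it implies (1). By Theorem~\ref{thm:R}(1), condition (3) implies (2). If $\nu_\rhd^{\gamma,\sigma}$ is a Cauchy law, then $\Lambda^{\gamma,\sigma,\kappa}=\nu_\rhd^{\gamma,\sigma}$ for all $\kappa$ by \ref{F2}. In that case, classical convergence and boundedness of $\{\kappa_n\}$ imply (2), as we see by applying Theorem~\ref{thm:R}(1) along subsequences.

Now assume (1), and argue along an arbitrary subsequence as in the preceding proof. Alternative (B) is excluded, by Lemma~\ref{lem:atom}(1) if the limit is not a Cauchy law, and by the boundedness of $\{\kappa_n\}$ otherwise. So (A) holds along a further subsequence. By Lemma~\ref{lem:atom}(2) and the uniqueness in Lemma~\ref{lem:LK}, we have $V=V^{\gamma,\sigma}$, and $\kappa=0$ unless the limit is a Cauchy law. As the first subsequence was arbitrary, $V_n\to V^{\gamma,\sigma}$ along the full sequence, and $\kappa_n\to0$ in the non-Cauchy case. Lemma~\ref{lem:wang} completes the proof.
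\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BP}]
The implication from (3) to (1) follows from Theorem~\ref{thm:G} and Lemma~\ref{lem:wang}. That from (1) to (2) follows from bounded convergence.

Assume (2). The measures $\E\Lambda_n$ are tight, so by Markov's inequality the distributions of the $\Lambda_n$ are tight in $\mathbf P(\R)$. Every subsequence therefore has a further subsequence to which Proposition~\ref{prop:dich} applies, and only (A) with $\kappa=0$ is possible. Along such a subsequence, $V_n\to V^{\gamma,\sigma}$ and $\Lambda_n\to\nu_\rhd^{\gamma,\sigma}$ in probability for some $(\gamma,\sigma)$. Taking expectations gives $\mu=\nu_\rhd^{\gamma,\sigma}$. So $(\gamma,\sigma)$ does not depend on the subsequence, and Lemma~\ref{lem:wang} gives (3).
\end{proof}

\begin{remark}
The array constructed in \cite[Section~4]{SH26} converges, in the given order, to a prescribed measure with finite variance and mean $m$. Its $n$th row consists of $n^2$ copies of $\delta_{(n+m)/n^2}$, one measure tending to $\delta_0$, and $n^2$ copies of $\delta_{-1/n}$. The classical convolutions converge to $\delta_m$, and $\kappa_n\to2$. By Theorem~\ref{thm:G}, this array converges to $\delta_m$ along almost all orderings.
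\end{remark}

\section{Random limits with finite variance}\label{sec:fv}

To prove Theorem~\ref{thm:R}(3), we show that the distribution of $\Lambda^{\gamma,\sigma,\kappa}$ determines the parameters.

\begin{proposition}\label{prop:ident}
Let $V_1=V^{\gamma,\sigma}$ with $m:=\int_\R(1+s^2)\d\sigma(s)\in(0,\infty)$, and let $V_2\in\mathcal V$. If $\Phi_1:=\Phi^{V_1,\sqrt{\kappa_1}B}$ and $\Phi_2:=\Phi^{V_2,\sqrt{\kappa_2}B}$ have the same distribution, then $V_1=V_2$ and $\kappa_1=\kappa_2$.
\end{proposition}

In this section the subscripts $1$ and $2$ refer to these two sets of parameters, and not to rows of an array.

\begin{proof}
\textbf{Step 1: Mean and variance.}
By \ref{F1} and Harnack's inequality,
\[
\Im\Phi_l(iy)-y=(1+o(1))\,\Im V_l(iy),\qquad y\to\infty,\quad l=1,2 .
\]
By Lemma~\ref{lem:pick}(2), it follows that
\[
V_l(z)=c_l+\int_\R\frac{\d\tau_l(s)}{s-z},\qquad c_l\in\R,\quad\tau_l(\R)=m,
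\]
with positive measures $\tau_l$. Then $\Phi_l(iy)-iy\to c_l$, so $c_1=c_2=:c$. We shall use that
\begin{equation}\label{eq:bounds}
|V_l(z)-c|\le\frac m{\Im z},\qquad |V_l'(z)|\le\frac m{(\Im z)^2},
\end{equation}
and that $z^2V_l'(z)\to m$ as $z\to\infty$ non-tangentially. Put $D:=V_1-V_2$.

\medskip
\noindent\textbf{Step 2: The area under the bridge is a function of $\Phi_l$.}
Put $I_l:=\sqrt{\kappa_l}\int_0^1B_t\d t$, which has distribution $N(0,\kappa_l/12)$. The solution starting at $iy$ satisfies $Z_t=iy+ct+\sqrt{\kappa_l}B_t+O(1/y)$. Hence
\[
-y^2\bigl(\Phi_l(iy)-iy-V_l(iy)\bigr)=-y^2\int_0^1\bigl(V_l(Z_t)-V_l(iy)\bigr)\d t\longrightarrow m\Bigl(\frac c2+I_l\Bigr).
\]
Let $J(F)$ be the limit of $-y^2(F(iy)-iy-V_1(iy))$ along the integers $y$, when it exists. Then $J(\Phi_1)=m(c/2+I_1)$, and so $J(\Phi_2)$ exists almost surely. Consequently $y^2D(iy)$ tends to a constant $\lambda$ along the integers, and
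\[
J(\Phi_2)=m(c/2+I_2)+\lambda .
\]
Comparing distributions gives $\lambda=0$ and $\kappa_1=\kappa_2=:\kappa$. If $\kappa=0$, Lemma~\ref{lem:LK} finishes the proof. So assume that $\kappa>0$, and put $w:=\sqrt\kappa B$ and $I:=I_1=I_2$. Since $I$ is the same measurable function of $\Phi_1$ and of $\Phi_2$,
\begin{equation}\label{eq:joint}
(\Phi_1,I)\eqd(\Phi_2,I).
\end{equation}
The bound $D(iy)=O(y^{-2})$ along the integers and \eqref{eq:bounds} also give
\begin{equation}\label{eq:D}
|D(z)|\le\frac{C(1+|\Re z|)}{(\Im z)^2},\qquad\Im z\ge1 .
\end{equation}

\medskip
\noindent\textbf{Step 3: Complex tilting.}
Put $p(t):=t(1-t)$, and fix $z$ with $\Im z\ge1$. For $\beta\in\C^+\cup\R$, let $Z^l$ solve
\[
Z^l_t=z+w_t+\beta p(t)+\int_0^tV_l(Z^l_u)\d u .
\]
By \eqref{eq:bounds}, $V_l$ is bounded and Lipschitz on the half-plane $\{\Im\zeta\ge1\}$, and the Picard iterates stay in this half-plane. So $Z^l_1$ is a bounded function of $(w,\beta)$. It is continuous in $\beta\in\C^+\cup\R$ and analytic in $\beta\in\C^+$.

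The covariance of $w_t$ and $I$ is $\kappa p(t)/2$. For real $\beta$, weighting by $\exp(2\beta I/\kappa)$ and normalizing therefore turns $w$ into $w+\beta p$. By \eqref{eq:joint},
\begin{equation}\label{eq:tilt}
\E Z^1_1=\E Z^2_1
\end{equation}
for all real $\beta$. By the reflection principle, \eqref{eq:tilt} holds for all $\beta\in\C^+$.

\medskip
\noindent\textbf{Step 4: The limit $\beta=ib$, $b\to\infty$.}
Now $\Im Z^l_t\ge1+bp(t)$, and $\int_0^1(1+bp(t))^{-2}\d t\le4/b$. By \eqref{eq:bounds},
\begin{equation}\label{eq:path}
Z^l_t=z+w_t+ct+ibp(t)+o(1)
\end{equation}
uniformly in $t$ and $w$. By \eqref{eq:D}, we have $|D(Z^1_t)|\le N(1+bp(t))^{-2}$, where $N:=C_z(1+\sup_t|w_t|)$ is integrable. Put $\Delta:=\sup_t|Z^1_t-Z^2_t|$. In the identity
\[
Z^1_t-Z^2_t=\int_0^tD(Z^1_u)\d u+\int_0^t\bigl(V_2(Z^1_u)-V_2(Z^2_u)\bigr)\d u,
\]
the two integrals are bounded by $4N/b$ and $4m\Delta/b$, respectively. Hence $\Delta\le8N/b$ for $b\ge8m$, and the second integral is at most $32mN/b^2$. So \eqref{eq:tilt} implies
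\[
b\,\E\int_0^1D(Z^1_t)\d t\longrightarrow0 .
\]
We substitute $t=u/b$ on $[0,1/2]$ and $t=1-u/b$ on $[1/2,1]$. Both integrands are dominated by $N(1+u/2)^{-2}$. By \eqref{eq:path} and dominated convergence,
\[
\int_0^\infty\bigl(D(z+iu)+D(z+c+iu)\bigr)\d u=0,\qquad\Im z\ge1 .
\]
Differentiating with respect to $\Im z$ gives $D(z+c)=-D(z)$. If $c=0$, then $D=0$. If $c\ne0$, then $|D(z)|=|D(z+rc)|$ for all $r\in\N$. This tends to $0$ as $r\to\infty$, because $\tau_1$ and $\tau_2$ are finite. Thus $D=0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}(3) and Corollary~\ref{cor:SLE}]
Let $V=V^{\gamma,\sigma}$. It is not constant, since $0<m<\infty$. We have $\theta_a\Phi^{V,w}=\Phi^{V(\cdot-a),w}$, so Proposition~\ref{prop:ident} shows that $\Lambda^{\gamma,\sigma,\kappa}$ is not stationary. Suppose that $\Lambda_n\to\Lambda^{\gamma,\sigma,\kappa}$ in distribution. By Theorem~\ref{thm:R}(2), every subsequence has a further subsequence satisfying \eqref{eq:cond} for some triple. By Theorem~\ref{thm:R}(1) and Proposition~\ref{prop:ident}, this triple is $(\gamma,\sigma,\kappa)$. Hence \eqref{eq:cond} holds along the full sequence. The converse is Theorem~\ref{thm:R}(1).

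For the corollary, take $\gamma=0$ and $\sigma=2\delta_0$. Then $\nu_\ast^{\gamma,\sigma}=N(0,2)$ and $V(z)=-2/z$. The function $Y=Z-w$ solves $\dot Y_t=-2/(Y_t+w_t)$, and $Y_1=Z_1$. By time reversal, $z\mapsto Y_1$ is the inverse of the time-one map of the chordal Loewner equation driven by $t\mapsto-w_{1-t}$. This driving function has the same distribution as $\sqrt\kappa B$.
\end{proof}

\end{document}
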